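# Continuous Reachability for Petri Nets over Ramsey Data Domains is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Petri nets whose tokens carry tuples of values from an infinite structure and whose transitions have first-order guards. For such nets even coverability is undecidable. We prove that continuous reachability is decidable over every data domain that has an effective Ramsey expansion. This covers equality, linear and partial orders, trees, the random graph, random hypergraphs, and vector spaces over finite fields. The proof rests on a new theorem of the alternative for linear programs with data: the unknowns that vanish in all solutions can be eliminated along an invariant linear order, each by one finite test. As a consequence, the cut-off problem for the discrete semantics is decidable too. We also show that two natural extensions are undecidable. One of them settles integer reachability in data VASS over tuples of atoms.

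## 1 Introduction

Petri nets used as models of workflows and protocols usually have coloured tokens. A token may record a pair of process identifiers, a position in a hierarchy, or a node of a network, and transitions test how these values are related. Exact analysis of such nets is rarely possible. Reachability is undecidable when tokens carry one ordered value [4]. Coverability is undecidable when they carry two values compared only for equality [5], or one vertex of the random graph [5, 6]. It is therefore natural to ask which over-approximations remain computable, and for which data.

*Continuous reachability.* In the continuous semantics a transition may be fired in any positive rational quantity. For nets without data, this makes reachability decidable in polynomial time [2], and the resulting test is effective in coverability checking [3]. Gupta, Shah, Akshay and Hofman [1] extended the polynomial bound to unordered data Petri nets (UDPN), where a token carries one value and only equality is tested. Their key step averages a run over permutations of its data. This is impossible in a domain such as $(\mathbb Q,<)$, whose finite subsets have no symmetries, and they left ordered data as a question.

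*Linear algebra with data.* The underlying difficulty is to solve infinite systems of linear constraints that are finite up to symmetry. For equality, this is understood for equations [7, 9] and for inequalities [10]. For the rational order, Hofman and Lasota [8] treated tokens with one value. For richer domains, such as the random graph, the results we know concern linear subspaces [11, 12]. They do not handle nonnegative coefficients, which are essential for nets.

*Our contribution.* We give one algorithm for all domains with an effective Ramsey expansion, and for tokens of any arity. It decides linear programs in which each unknown occurs in finitely many equations, and it decides continuous reachability. Ordered data is one special case. No well-quasi-order and no analysis of the individual domain is needed.

We do not bound the number of data in a run. Instead we show that the absence of a run has a finite certificate. In a finite net, useless transitions can be discarded one at a time. In an infinite net there may be none that can be discarded first. Nevertheless, compactness gives a linear order in which each useless transition can be discarded once all larger ones are gone. The Ramsey property makes both this order and the reasons for discarding invariant under automorphisms, which leaves finitely many candidates.

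Ramsey theory was used to obtain invariant solutions in [15] and, for constraint problems with finite templates, in [13]. Lemma 2 below follows Evans's treatment of linear equations [12]. The new ingredient is the elimination order of Theorem 5.

*Towards verification.* Continuous reachability answers an exact question about discrete runs: whether some multiple of the initial marking reaches the same multiple of the final one. We also decide whether all large multiples do. Finally, we locate two limits of the approach. Decidability is lost if an unknown may occur in infinitely many constraints, in contrast with the case of equality [10]. It is also lost if the net has a discrete control with registers. The latter proof gives a negative answer to the question of Guttenberg, Kamiński and Lasota [19] on integer reachability over ordered atoms and over tuples of equality atoms.

## 2 Preliminaries

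We write $\mathbb Q^+$ for the nonnegative rationals. For a set $X$, let $\mathbb Q^{(X)}$ be the space of functions $v:X\to\mathbb Q$ whose support $\operatorname{supp}(v)=\{e\mid v(e)\ne0\}$ is finite. We identify $e\in X$ with its unit vector. A *weight* is an arbitrary function $w:X\to\mathbb Q$, and $w\cdot v=\sum_e w(e)v(e)$.

We use Farkas' lemma in the following form. For rational vectors $v_1,\dots,v_n$ and an index $j$, exactly one of two things holds:

- some nonnegative combination of the vectors, with a positive coefficient at $v_j$, is zero;
- some weight $w$ has $w\cdot v_k\ge0$ for all $k$, and $w\cdot v_j>0$.

A *data domain* is a countably infinite structure $\mathbb D$ whose automorphism group has finitely many orbits on each $\mathbb D^n$. It is *effective* if its first-order theory is decidable and formulas defining the orbits of $\mathbb D^n$ can be computed from $n$. Algorithms receive a tuple of data as a formula defining its orbit.

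For finite $S\subseteq\mathbb D$, let $G_S$ be the group of automorphisms fixing $S$ pointwise. The $G_S$-orbits of $n$-tuples correspond to the orbits of $(|S|+n)$-tuples that begin with a listing of $S$. They can thus be computed in an effective domain.

A topological group is *extremely amenable* if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. Automorphism groups carry the topology of pointwise convergence. A structure is *homogeneous* if isomorphisms between its finite substructures extend to automorphisms. For an ordered homogeneous structure, extreme amenability is equivalent to the Ramsey property of its finite substructures [14].

**Definition 1.** A *Ramsey domain* is a reduct of an effective data domain whose automorphism group is extremely amenable. It is *finitely bounded* if this expansion can be chosen homogeneous in a finite relational signature, with its finite substructures described by finitely many forbidden ones.

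Finitely bounded Ramsey domains include $(\mathbb N,=)$, $(\mathbb Q,<)$, nested equivalence relations, the random graph, the universal $K_n$-free graphs, random hypergraphs and relations, the universal partial order, and the homogeneous binary tree ($C$-relation). The countably infinite vector space over a finite field and the countable atomless Boolean algebra are Ramsey domains as well. See [14, 16].

A net over a reduct is also a net over the expansion, with the same runs. So, unless stated otherwise, $\mathbb D$ denotes the expansion itself.

Open subgroups of extremely amenable groups are extremely amenable [15], and each $G_S$ is open. We use only the following consequence.

**Fact 1.** *Let $G_S$ act on a set $I$, so that every element of $I$ is fixed by $G_{S'}$ for some finite $S'\supseteq S$. Let $C$ be a compact Hausdorff space. Then every nonempty closed $G_S$-invariant subset of $C^I$ contains a function that is constant on $G_S$-orbits.*

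## 3 Nets with data, reachability and its variants: main results

**Definition 2.** A *net over $\mathbb D$* has finitely many places, each with an arity, and finitely many transitions. A transition consists of finitely many variables, a first-order *guard* on them, and two finite multisets, its *inputs* and *outputs*. Their elements are expressions $p(a_1,\dots,a_k)$, where $p$ is a place of arity $k$ and the $a_j$ are variables.

A *token* is an expression $p(\alpha_1,\dots,\alpha_k)$ with all $\alpha_j\in\mathbb D$. Let $X$ be the set of tokens. An *instance* is a transition together with a valuation of its variables that satisfies the guard. Let $\mathcal T$ be the set of instances. An instance $s$ has input and output vectors $\mathit{pre}(s),\mathit{post}(s)\in\mathbb Q^{(X)}$, and *displacement* $\Delta(s)=\mathit{post}(s)-\mathit{pre}(s)$.

UDPN are the nets over $(\mathbb N,=)$ whose places have arity one and whose guards say that all variables differ.

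**Example 1.** Over the random graph, take a transition with guard $E(a,b)$, inputs $\mathit{idle}(a),\mathit{idle}(b)$ and output $\mathit{session}(a,b)$. It opens a session between two neighbours in an arbitrary network.

For $\mathbb X\in\{\mathbb N,\mathbb Z,\mathbb Q,\mathbb Q^+\}$, an *$\mathbb X$-marking* is a vector in $\mathbb Q^{(X)}$ with entries in $\mathbb X$. An *$\mathbb X$-step* chooses an instance $s$ and a positive coefficient $c\in\mathbb X$, and leads from $\mathbf m$ to $\mathbf m+c\Delta(s)$. For $\mathbb X\in\{\mathbb N,\mathbb Q^+\}$ it also requires $c\cdot\mathit{pre}(s)\le\mathbf m$. An *$\mathbb X$-run* is a finite sequence of consecutive steps.

The *$\mathbb X$-reachability problem* asks, for a net and $\mathbb X$-markings $\mathbf i,\mathbf f$, whether some $\mathbb X$-run leads from $\mathbf i$ to $\mathbf f$. *Continuous reachability* is the case $\mathbb X=\mathbb Q^+$.

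Thus $\mathbb Q$-reachability asks whether $\mathbf f-\mathbf i$ is a finite nonnegative combination of displacements. Any finite union of orbits of integer vectors is the set of displacements of a net. The first theorem is therefore a statement about linear programming.

**Theorem 1.** *Over every Ramsey domain, $\mathbb Q$-reachability is decidable.*

**Theorem 2 (Continuous reachability).** *Over every Ramsey domain, $\mathbb Q^+$-reachability is decidable. Moreover:*

1. *Given a net and a finite set $S$ of data, one can compute a formula of $(\mathbb Q,+,<)$ defining $\mathbb Q^+$-reachability between markings with data in $S$. The runs may use arbitrary data.*
2. *Over each finitely bounded Ramsey domain, the problem is in coNExpTime and is ExpTime-hard.*

For equality, the random graph and similar domains, Section 7.2 improves the upper bound to ExpTime. The next result concerns the discrete semantics.

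**Theorem 3.** *Over every Ramsey domain, given a net and $\mathbb N$-markings $\mathbf i,\mathbf f$, one can decide whether $n\mathbf f$ is $\mathbb N$-reachable from $n\mathbf i$ for some $n\ge1$, and whether this holds for all sufficiently large $n$.*

A *net with $k$ registers* also has finitely many control states, each of arity at most $k$. A configuration consists of a control $q(\bar\alpha)$ and a marking. Every transition names a source $q(\bar a)$ and a target $q'(\bar b)$. A step changes the control from the instantiated source to the instantiated target, whatever its coefficient. Over $(\mathbb N,=)$ with places of arity at most one, these are the data VASS of [18], whose $\mathbb Z$-reachability is decidable [19].

**Theorem 4.** *The following problems are undecidable.*

1. *For each $\mathbb X\in\{\mathbb Z,\mathbb Q,\mathbb Q^+\}$, $\mathbb X$-reachability for nets over $(\mathbb N,=)$ with two registers and places of arity at most two. Over $(\mathbb Q,<)$, places of arity one suffice.*
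2. *Over the random ternary relation: given a matrix $A:\mathbb D^m\times\mathbb D^3\to\mathbb Z$ that is constant on orbits, is there a finitely supported $x\ge0$ with $\sum_{\bar\gamma}A(\bar\beta,\bar\gamma)\,x(\bar\gamma)\ge1$ for all $\bar\beta$?*

## 4 Equivalent formulation via linear systems

Fix a net, markings $\mathbf i,\mathbf f$, and a finite set $S$ containing their data. Let $\Omega=\mathcal T\cup\{\bot\}$, where $\bot$ is a new element fixed by $G_S$, and put $\Delta(\bot)=\mathbf i-\mathbf f$. Extend $\Delta$ linearly to $\mathbb Q^{(\Omega)}$. It commutes with the action of $G_S$.

To treat both theorems together, we allow a side condition on supports.

**Definition 3.** An *enabling relation* is a $G_S$-invariant relation "$D$ enables $s$" between sets $D\subseteq\Omega$ and elements $s\in\Omega$, such that $D$ enables $s$ iff some finite subset of $D$ does.

A *solution* is a nonnegative $x\in\mathbb Q^{(\Omega)}$ such that $\Delta(x)=0$ and $\operatorname{supp}(x)$ enables each of its elements. An element of $\Omega$ is *useful* if it lies in the support of a solution. We write $U$ for the set of useful elements.

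Enabling is monotone in $D$. Hence solutions are closed under sums and positive multiples. The set $U$ is $G_S$-invariant.

**Lemma 1.** *Suppose every set enables every element. Then $\mathbf f$ is $\mathbb Q$-reachable from $\mathbf i$ iff $\bot\in U$.*

*Proof.* A solution with $x(\bot)>0$ can be scaled so that $x(\bot)=1$. The equation $\Delta(x)=0$ then reads $\sum_{s\in\mathcal T}x(s)\Delta(s)=\mathbf f-\mathbf i$. ∎

For finite $S'\subseteq\mathbb D$ and $v\in\mathbb Q^{(X)}$, let $\mathit{sum}_{S'}(v)$ be the finite vector that records the sum of $v$ over each $G_{S'}$-orbit of tokens. The kernel of $\mathit{sum}_{S'}$ is generated, as a group, by the vectors $c(e-ge)$ with $c\in\mathbb Q$, $e\in X$ and $g\in G_{S'}$. Weights constant on $G_{S'}$-orbits correspond exactly to linear functions of $\mathit{sum}_{S'}$.

## 5 Ordering the useless instances

Fix an enabling relation. For $s\in\Omega$, let $S(s)$ consist of $S$ and the data of $s$. In particular, $S(\bot)=S$.

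**Definition 4.** An element $s\in D\subseteq\Omega$ is *exposed in $D$* if some weight $w$, constant on $G_{S(s)}$-orbits, satisfies
$$w\cdot\Delta(s)>0\qquad\text{and}\qquad w\cdot\Delta(t)\ge0\ \text{ for all }t\in D.$$

For a set $Y\subseteq\Omega$, a relation $\prec$ on $Y$, and $s\in Y$, put
$$D_s=\Omega\setminus\{t\in Y\mid s\prec t\}.$$

An *elimination order* on a $G_S$-invariant set $Y$ is a $G_S$-invariant strict linear order on $Y$ such that every $s\in Y$ is either not enabled by $D_s$, or exposed in $D_s$.

**Theorem 5.** *The set $\Omega\setminus U$ has an elimination order. Every set that has an elimination order is disjoint from $U$.*

**Example 2.** Take the universal partial order $<$. Its Ramsey expansion adds a linear extension $\sqsubset$. Consider one transition with guard $a<b$, input $p(a)$, and outputs $p(b)$ and $r$, where $r$ has arity zero. Let $\mathbf i=0$ and $\mathbf f=r$, and let every set enable every element.

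After summing over orbits, every instance has displacement $r$. So no invariant weight rules out a $\mathbb Q$-run. Yet there is none.

To certify this, make $\bot$ least, and order the instances $(\alpha,\beta)$ by $\beta$ and then by $\alpha$, using $\sqsubset$. No instance up to $(\alpha,\beta)$ consumes $p(\beta)$, so the indicator of $p(\beta)$ exposes $(\alpha,\beta)$. The weight $-1$ on $r$ exposes $\bot$. Note that the certificate uses $\sqsubset$, although the net does not.

### 5.1 Invariant linear maps

The first use of the Ramsey property shows that an invariant map on a subspace depends only on orbit sums.

**Lemma 2.** *Let $L$ be a $G_{S'}$-invariant subgroup of $\mathbb Q^{(X)}$. Let $\chi$ be a homomorphism from $L$ to $\mathbb R/\mathbb Z$ or to $\mathbb R$, with $\chi(gv)=\chi(v)$ for all $g\in G_{S'}$ and $v\in L$. Then $\chi(v)=0$ whenever $v\in L$ and $\mathit{sum}_{S'}(v)=0$.*

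*Proof.* Suppose first that the target is $\mathbb R/\mathbb Z$. This group is divisible, so $\chi$ extends to a homomorphism on $\mathbb Q^{(X)}$. The extensions form a closed $G_{S'}$-invariant subset of $(\mathbb R/\mathbb Z)^{\mathbb Q^{(X)}}$. By Fact 1, one of them is invariant. It vanishes on every vector $c(e-ge)$, and hence on the kernel of $\mathit{sum}_{S'}$.

If the target is $\mathbb R$, apply the first case to $c\chi \bmod 1$ for each real $c$. This gives $c\chi(v)\in\mathbb Z$ for all $c$, so $\chi(v)=0$. ∎

### 5.2 Construction of the order

*Proof of Theorem 5.* We begin with the second assertion. Suppose $Y$ has an elimination order and meets the support of a solution $x$. Let $s$ be the largest element of $Y\cap\operatorname{supp}(x)$. Then $\operatorname{supp}(x)\subseteq D_s$, so $D_s$ enables $s$. Thus some weight $w$ exposes $s$ in $D_s$, and
$$0=w\cdot\Delta(x)\ge x(s)\,\big(w\cdot\Delta(s)\big)>0,$$
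a contradiction.

For the first assertion, let $Y=\Omega\setminus U$. Weights do not range over a compact space, so we record only their values on displacements, normalised to lie in $[0,1]$.

Consider the compact space of pairs $(\prec,\rho)$, where ${\prec}\in\{0,1\}^{Y\times Y}$ and $\rho\in[0,1]^{Y\times\Omega}$. Impose the following conditions.

- **(C1)** The relation $\prec$ is irreflexive, transitive and total.
- **(C2)** For each $s\in Y$ and each finite $W$ that enables $s$: if $W\subseteq D_s$, then $\rho(s,s)=1$.
- **(C3)** For each $s\in Y$ and each $y\in\mathbb Q^{(\Omega)}$ with $\Delta(y)=0$: if $\operatorname{supp}(y)\subseteq D_s$, then $\sum_t y(t)\rho(s,t)=0$.

We read (C1) as one condition for each triple of elements. Every condition then mentions finitely many elements of $\Omega$. It defines a closed set, because its hypothesis is clopen and its conclusion is closed. The group $G_S$ permutes the conditions.

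**Step 1: Any finitely many conditions can be satisfied.** Let $F\subseteq\Omega$ be a finite set containing all elements they mention. For each element of $F\cap U$ choose a solution that uses it, and let $x_0$ be the sum of these solutions. Add $\operatorname{supp}(x_0)$ to $F$. Now $F\cap U=\operatorname{supp}(x_0)$.

Start with $R=F$. While $R$ meets $Y$, remove one element $s\in R\cap Y$ as follows.

(i) If some $s\in R\cap Y$ is not enabled by $R$, remove it and put $\rho(s,\cdot)=0$.

(ii) Otherwise $R$ enables all its elements, since those in $U$ are enabled by $\operatorname{supp}(x_0)\subseteq R$. No nonnegative $x$ with $\Delta(x)=0$ has support exactly $R$, as it would be a solution meeting $Y$. Such vectors can be added together, so some element of $R$ occurs in none that is supported within $R$.

By Farkas' lemma, there is a weight $w$ such that the numbers $w\cdot\Delta(t)$, for $t\in R$, are nonnegative and not all zero. They vanish on $R\cap U$, because $w\cdot\Delta(x_0)=0$. Scale $w$ so that the largest of them is $1$. It is attained at some $s\in R\cap Y$. Put $\rho(s,t)=w\cdot\Delta(t)$ for $t\in R$, and remove $s$.

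Order $F\cap Y$ so that elements removed earlier are larger, and set all unspecified coordinates to $0$. Then $D_s\cap F$ is the set $R$ from which $s$ was removed. In both cases (C2) and (C3) hold for $s$ within $F$. So the chosen conditions are satisfied.

**Step 2: An invariant point.** By compactness, the set of pairs satisfying all conditions is nonempty. It is closed and $G_S$-invariant. By Fact 1, it contains a pair in which both $\prec$ and $\rho$ are $G_S$-invariant.

**Step 3: Recovering the weights.** Let $s\in Y$ be enabled by $D_s$. We show that it is exposed. By (C2), $\rho(s,s)=1$.

Put $K=G_{S(s)}$. This group fixes $s$, so it preserves $D_s$ and the rational span $L$ of $\Delta(D_s)$. By (C3), the rule $\lambda(\Delta(t))=\rho(s,t)$, for $t\in D_s$, defines a $\mathbb Q$-linear map $\lambda:L\to\mathbb R$. It is $K$-invariant, since
$$\rho(s,gt)=\rho(gs,gt)=\rho(s,t)\qquad\text{for }g\in K.$$

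By Lemma 2, $\lambda$ factors through $\mathit{sum}_{S(s)}$. Extend the factor linearly to all vectors of orbit sums. This gives a real-valued weight $w$, constant on $K$-orbits, with $w\cdot\Delta(s)=1$ and $w\cdot\Delta(t)\ge0$ for all $t\in D_s$.

For weights constant on $K$-orbits, these constraints form a finite linear system with rational coefficients. It has a real solution, and hence a rational one. Thus $s$ is exposed in $D_s$. ∎

## 6 $\mathbb Q$-reachability is decidable

**Lemma 3.** *Suppose one can decide whether $D$ enables $s$, given $s$ and a union $D$ of $G_{S(s)}$-orbits. Then $U$ is computable.*

*Proof.* There are finitely many $G_S$-invariant sets $Y\subseteq\Omega$. Each has finitely many invariant binary relations $\prec$, namely the unions of orbits of $Y^2$. We test every pair $(Y,\prec)$.

The order axioms are checked on the orbits of $Y^3$. By invariance, the remaining condition need only be checked for one $s$ in each orbit of $Y$. The set $D_s$ is a computable union of $G_{S(s)}$-orbits, so we can decide whether it enables $s$. Exposure is a finite linear program. It has one unknown for each $G_{S(s)}$-orbit of tokens, and one inequality for each such orbit in $D_s$.

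By Theorem 5, the largest $Y$ that passes the test is $\Omega\setminus U$. ∎

Theorem 1 follows from Lemmas 1 and 3.

## 7 $\mathbb Q^+$-reachability is decidable

### 7.1 Characterizing $\mathbb Q^+$-reachability

For $D\subseteq\Omega$, let $\mathit{Fwd}(D)$ be the least set of tokens that contains $\operatorname{supp}(\mathbf i)$ and is closed under the following rule: if it contains all inputs of an instance in $D$, then it contains all its outputs. Define $\mathit{Bwd}(D)$ in the same way from $\mathbf f$, with inputs and outputs exchanged.

In this section, $D$ *enables* an instance if the inputs of the instance lie in $\mathit{Fwd}(D)$ and its outputs lie in $\mathit{Bwd}(D)$. Every set enables $\bot$. A token enters either closure after finitely many applications of the rule, so this is an enabling relation.

The next lemma restates the characterization of Fraca and Haddad [2]. Its proof is in the Appendix.

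**Lemma 4.** *Let $x\in\mathbb Q^{(\mathcal T)}$ be nonnegative. Then $x+\bot$ is a solution iff some $\mathbb Q^+$-run from $\mathbf i$ to $\mathbf f$ fires each instance $s$ with total coefficient $x(s)$.*

*Proof of Theorem 2.* By Lemma 4, $\mathbf f$ is reachable iff $\bot\in U$. If $D$ is $G_{S(s)}$-invariant, then so is every stage in the computation of $\mathit{Fwd}(D)$ and $\mathit{Bwd}(D)$. Both closures can thus be computed orbit by orbit, and Lemma 3 gives decidability.

**Definability.** Markings with data in $S$ range over a finite-dimensional space. Split into cases according to $\operatorname{supp}(\mathbf i)$ and $\operatorname{supp}(\mathbf f)$. This fixes the enabling relation. By Theorem 5, the statement $\bot\notin U$ is then a computable Boolean combination of finitely many statements "$s$ is exposed in $D_s$".

By Farkas' lemma, such a statement fails iff zero is a nonnegative combination of the finitely many vectors $\mathit{sum}_{S(s)}(\Delta(t))$, for $t\in D_s$, with a positive coefficient at $s$. Only $\Delta(\bot)$ depends on the markings, and its coefficient can be normalised to $0$ or $1$. In both cases the condition is an existential linear formula in $\mathbf i$ and $\mathbf f$.

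**Upper bound.** Let $d$ bound the arities and the number of variables of a transition. In the finitely bounded case, an orbit of $n$-tuples is described by the substructure it induces. So the orbits can be listed, and guards evaluated on them, in time exponential in a polynomial of $n$ and the guard size.

The test in Lemma 3 uses only $n\le|S|+3d$. To certify unreachability, guess $(Y,\prec)$ with $\bot\in Y$ and run that test. This takes nondeterministic exponential time.

**Lower bound.** It is ExpTime-hard to decide whether a given Datalog program derives a nullary goal from the database $\{\mathit{zero}(\alpha),\mathit{one}(\beta)\}$ [22]. Turn each rule into a transition that consumes its body and produces its body and head. Add transitions that delete arbitrary tokens. Let $\mathbf i$ be the database and $\mathbf f$ the goal.

Only derivable facts can occur as tokens. Conversely, every derived fact can be produced in any quantity, since firing a rule decreases nothing. So $\mathbf f$ is reachable iff the goal is derivable. ∎

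### 7.2 Domains in which averaging suffices

A homogeneous structure has the *extension property* if each finite substructure $B$ lies in a finite substructure $B'$ such that every isomorphism between substructures of $B$ extends to an automorphism of $B'$. Examples are $(\mathbb N,=)$, the random graph [20], and the universal $K_n$-free graphs and random hypergraphs [21]. Here the averaging idea of [1] makes the order unnecessary.

**Proposition 1.** *Let $\mathbb D$ be homogeneous in a finite relational signature, with finitely many forbidden substructures and the extension property. Then $\mathbb Q^+$-reachability over $\mathbb D$ is ExpTime-complete.*

*Proof.* Hardness was shown above. In this proof, $G_S$ refers to $\mathbb D$ itself and not to an expansion.

Start with $D=\Omega$. Repeatedly remove the orbit of an element $s\in D$ if $D$ does not enable $s$, or if some $G_S$-invariant weight is nonnegative on $\Delta(D)$ and positive on $\Delta(s)$. This takes exponential time and never removes a useful element. We show that the final $D$ contains only useful elements.

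By Farkas' lemma there is $x\ge0$ with $\mathit{sum}_S(\Delta(x))=0$ whose support consists of one representative of each orbit of $D$. For each representative, choose a finite subset of $D$ that enables it. Let $B\supseteq S$ be a finite set containing the data of all these elements, and take $B'$ as in the extension property.

Let $H$ be the group of automorphisms of $B'$ that fix $S$ pointwise. By homogeneity, each of them extends to an element of $G_S$. Two tokens, or two instances, that have data in $B$ and lie in one $G_S$-orbit also lie in one $H$-orbit.

Hence $x'=\sum_{h\in H}hx$ satisfies $\Delta(x')=0$. Moreover, $\operatorname{supp}(x')$ contains every element of $D$ with data in $B$. So it enables the representatives and, by $H$-invariance, all its elements. Thus $x'$ is a solution that meets every orbit of $D$. ∎

### 7.3 Cut-offs

Let $\mathbf i,\mathbf f$ be $\mathbb N$-markings. Let $C$ be the set of $n\ge1$ such that $n\mathbf f$ is $\mathbb N$-reachable from $n\mathbf i$. Let $L$ be the group of integer combinations of $\Delta(U\cap\mathcal T)$.

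The following criterion is due to Balasubramanian, Esparza and Raskin [17] for finite nets. The Appendix proves it in our setting.

**Lemma 5.** *The set $C$ is nonempty iff $\bot\in U$. It contains all large $n$ iff $\bot\in U$ and $\mathbf f-\mathbf i\in L$.*

*Proof of Theorem 3.* We can compute $U$, so it remains to decide whether $v=\mathbf f-\mathbf i$ lies in $L$. We claim that this holds iff $\mathit{sum}_S(v)\in\mathit{sum}_S(L)$. The latter is a finite system of linear equations over $\mathbb Z$.

One direction is clear. For the other, suppose $v\notin L$. The nontrivial cyclic group $(L+\mathbb Zv)/L$ has a nonzero homomorphism to $\mathbb R/\mathbb Z$. So there is a homomorphism $\chi$ on $L+\mathbb Zv$ with $\chi(L)=0$ and $\chi(v)\ne0$. It is invariant, since $G_S$ preserves $L$ and fixes $v$. By Lemma 2, $\mathit{sum}_S(v-v')\ne0$ for every $v'\in L$. ∎

## 8 Two undecidable extensions

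### 8.1 Registers

It is known that abandoning a fresh name simulates a zero test [23]. The point of the construction below is that linear equations on pairs can force names to be fresh.

*Proof of Theorem 4(1).* Take a two-counter machine with instructions $\delta=(q,\mathit{op},q')$, where $\mathit{op}$ is $\mathit{inc}_j$, $\mathit{dec}_j$ or $\mathit{zero}_j$ for $j\in\{1,2\}$. It is undecidable whether it can go from $q_0$ to $q_f$, starting and ending with both counters zero.

The net has unary places $u,c_1,c_2$ and a binary place $k$. Its transitions are listed below, with rows 3–6 repeated for each instruction $\delta=(q,\mathit{op},q')$.

| | Control | Guard | Inputs | Outputs |
|---|---|---|---|---|
| 1 | $\mathit{start}(a)\to\mathit{start}(a)$ | $e\ne a$ | | $k(e,a)$ |
| 2 | $\mathit{start}(a)\to q_0(a)$ | | | |
| 3 | $q(a)\to\delta(a,b)$ | $b\ne a$ | $u(a),\ k(b,a)$ | $u(b)$ |
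| 4 | $\delta(a,b)\to\delta(a,b)$ | $e\ne b$ | $k(e,a)$ | $k(e,b)$ |
| 5 | $\delta(a,b)\to\delta(a,b)$ | | $c_j(a)$ | $c_j(b)$ |
| 6 | $\delta(a,b)\to q'(b)$ | | | |
| 7 | $q_f(a)\to\mathit{end}$ | | $u(a)$ | |

Row 3 also outputs $c_j(b)$ if $\mathit{op}=\mathit{inc}_j$, and also inputs $c_j(a)$ if $\mathit{op}=\mathit{dec}_j$. Row 5 is present for each $j$ with $\mathit{op}\ne\mathit{zero}_j$. We ask for a run from control $\mathit{start}(\alpha_0)$ with marking $u(\alpha_0)$ to control $\mathit{end}$ with marking $0$.

Suppose the machine has a run of length $n$. Choose distinct data $\alpha_0,\dots,\alpha_n$, and create the tokens $k(\alpha_l,\alpha_0)$ for $1\le l\le n$. Simulate the $l$-th instruction with $(a,b)=(\alpha_{l-1},\alpha_l)$, moving all remaining tokens by rows 4 and 5. This is an $\mathbb N$-run, and hence a run in each of the three semantics.

Conversely, take a $\mathbb Q$-run between the two configurations. This covers all three semantics. Call the part from the $l$-th use of row 3 to the next use of row 6 *round $l$*. Its registers hold $(\alpha_{l-1},\alpha_l)$, for some sequence $\alpha_0,\dots,\alpha_n$.

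**The data $\alpha_0,\dots,\alpha_n$ are distinct.** Otherwise, let $h$ be least such that $\alpha_h=\alpha_{h'}$ for some $h'>h$, and put $\beta=\alpha_h$. Each of $\alpha_0,\dots,\alpha_{h-1}$ occurs only once in the sequence. Let $M$ be the total quantity of tokens $k(\beta,\gamma)$ with $\gamma\notin\{\alpha_0,\dots,\alpha_{h-1}\}$.

Row 1 cannot increase $M$. If $h>0$, its second component $\alpha_0$ is excluded, and if $h=0$, its guard excludes $\beta$. Row 4 could increase $M$ only in round $h$, where its guard excludes $\beta$. Thus $M$ never increases. But row 3 strictly decreases $M$ in round $h'$. This is impossible, as $M$ starts and ends at $0$.

**The rounds form a run of the machine.** Every token $u(\alpha_l)$ ends with quantity zero. Since the data are distinct, induction on $l$ shows that row 3 always has coefficient $1$.

Fix a counter $j$. Let $y_l\ge0$ be the quantity of $c_j$ moved by row 5 in round $l$. Let $z_l$ be the quantity of $c_j(\alpha_l)$ produced in round $l$, with $z_0=0$. The final marking is zero, so $z_n=0$ and
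$$z_{l-1}=y_l+[\mathit{op}_l=\mathit{dec}_j],\qquad z_l=y_l+[\mathit{op}_l=\mathit{inc}_j],$$
where brackets denote truth values. Also $y_l=0$ when $\mathit{op}_l=\mathit{zero}_j$. So $z_0,\dots,z_n$ are the values of counter $j$ along a correct run.

Over $(\mathbb Q,<)$, delete the place $k$ and rows 1 and 4, and use the guard $a<b$ in row 3. The data are then automatically distinct. ∎

### 8.2 Unknowns in infinitely many constraints

Here a row of the matrix will encode an arbitrary finite structure. Density inequalities for such structures are a known source of undecidability [25]. The device of forcing classes of geometrically decreasing size comes from the theory of graph limits [26].

*Proof of Theorem 4(2).* It is undecidable whether a finite set of Wang tiles can tile $\mathbb N^2$ [24]. Given the tiles, consider structures with a unary relation $Z$, binary relations $\sim$ and $N$, and a binary relation for each tile. Impose the following universal axioms in three variables.

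- $Z(a)\wedge Z(b)$ implies $a\sim b$.
- $N(a,b)\wedge N(a,c)$ implies $b\sim c$.
- Every pair carries exactly one tile.
- If $N(a,b)$, then the tiles at $(a,c),(b,c)$ match horizontally, and those at $(c,a),(c,b)$ match vertically.

Put $z(a)=1-2[Z(a)]$ and $h(a,b)=[a\sim b]-2[N(a,b)]$. For distinct $a,b,c$, define
$$Q(a,b,c)=[\text{an axiom fails within }\{a,b,c\}]+z(a)z(b)+h(a,b)h(a,c).$$

Let $R$ be the random ternary relation, and let $m$ be the number of relation symbols above. A tuple $\bar\beta\in\mathbb D^m$ interprets the $j$-th symbol as $R(\beta_j,\cdot,\cdot)$, using the diagonal for $Z$. Every structure on a finite subset of $\mathbb D$ arises from some $\bar\beta$.

Let $A(\bar\beta,\bar\gamma)$ be $Q(\bar\gamma)$ in this interpretation if the entries of $\bar\gamma$ are distinct, and $0$ otherwise. We show that the system is solvable iff there is no tiling.

Suppose a tiling exists, and let $x\ge0$ be finitely supported. Give the data occurring in $x$ independent random labels, taking $j\in\mathbb N$ with probability $2^{-j-1}$. Let $Z$ mean label $0$, let $\sim$ mean equal labels, and let $N$ mean consecutive labels. Give each pair the tile located at its pair of labels. The axioms hold, and $Q$ has expectation $0$ on every triple of distinct data. So some row has value at most $0$, and $x$ is not a solution.

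Suppose the system has no solution. Test the vector that is $1$ on all triples of an $n$-element set. It fails in some row, so there is an $n$-element structure in which the average of $Q$ is at most $0$. Permute its elements at random. Pass to a subsequence of values of $n$ along which the distributions of all finite restrictions converge. We obtain an exchangeable random structure on $\mathbb N$ with $\mathbb E\,Q(1,2,3)\le0$.

By de Finetti's theorem, the sets $Z$, $\{b\mid a\sim b\}$ and $\{b\mid N(a,b)\}$ almost surely have densities $d_Z$, $d_\sim(a)$ and $d_N(a)$, and
$$\mathbb E\,Q(1,2,3)=\Pr[\text{an axiom fails within }\{1,2,3\}]+\mathbb E\,(1-2d_Z)^2+\mathbb E\,\big(d_\sim(1)-2d_N(1)\big)^2.$$
All three terms must vanish. So, almost surely, the axioms hold everywhere, $d_Z=1/2$, and $d_N(a)=d_\sim(a)/2$ for all $a$.

Pick $a_0\in Z$. The first axiom gives $d_\sim(a_0)>0$. If $d_\sim(a_j)>0$, then $d_N(a_j)>0$, so we can pick $a_{j+1}$ with $N(a_j,a_{j+1})$. The second axiom gives $d_\sim(a_{j+1})>0$. The tiles at the pairs $(a_j,a_l)$ now tile $\mathbb N^2$. ∎

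## 9 Conclusion

Continuous reachability is decidable for nets over all Ramsey domains, with tokens of any arity, although discrete coverability already fails to be decidable for pairs. Unreachability always has a finite certificate, consisting of a definable linear order and definable weights.

Three questions remain. The first is whether the coNExpTime bound can be lowered to ExpTime for every finitely bounded Ramsey domain. The second is whether the Ramsey hypothesis can be dropped. The third is continuous reachability for nets with registers over equality, when all places have arity at most one.

## Appendix

### Proofs from Section 7.1

*Proof of Lemma 4.* In a run, every consumed token is initially present or was produced earlier. Every produced token is finally present or is consumed later. Induction along the run, forwards and backwards, shows that the set of fired instances enables each of its elements. Also $\Delta(x+\bot)=0$. So $x+\bot$ is a solution.

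Conversely, let $x+\bot$ be a solution and let $F=\operatorname{supp}(x)$. All inputs of $F$ lie in $\mathit{Fwd}(F)$. So $F$ can be listed in such a way that each input of an instance is present in $\mathbf i$ or is an output of an earlier instance.

Fire the instances in this order. Give $s$ a positive coefficient that is at most $x(s)/3$, and small enough to consume at most half of any token's current quantity. We reach a marking $\mathbf i'$ that is positive on all inputs and outputs of $F$. The same argument in the reversed net gives a marking $\mathbf f'$ with the same property, and a run from $\mathbf f'$ to $\mathbf f$.

Subtract the coefficients used in these two runs from $x$. This leaves $x'\ge0$ with $\mathbf i'+\Delta(x')=\mathbf f'$. On the line segment from $\mathbf i'$ to $\mathbf f'$, every input of $F$ has quantity at least some fixed $\varepsilon>0$. Choose $n$ so that $x'/n$ consumes a total quantity of at most $\varepsilon$. Then $x'/n$ can be fired, in any order, from every point of the segment. Firing it $n$ times leads from $\mathbf i'$ to $\mathbf f'$. ∎

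### Proofs from Section 7.3

*Proof of Lemma 5.* Dividing an $\mathbb N$-run from $n\mathbf i$ to $n\mathbf f$ by $n$ gives a $\mathbb Q^+$-run from $\mathbf i$ to $\mathbf f$. Clearing denominators gives the converse. With Lemma 4 this proves the first assertion. It also shows that all instances in such runs are useful.

If $n,n+1\in C$, subtract the numbers of firings in the two runs. This shows that $\mathbf f-\mathbf i\in L$.

Conversely, suppose $\bot\in U$ and $\mathbf f-\mathbf i=\Delta(y)$ for an integer vector $y$ supported in $U\cap\mathcal T$. By adding solutions, we obtain one whose support contains $\bot$ and $\operatorname{supp}(y)$. By Lemma 4, for some $n\ge1$ there is an $\mathbb N$-run $\sigma$ from $n\mathbf i$ to $n\mathbf f$ that uses every instance in $\operatorname{supp}(y)$.

Let $z$ count the firings in $\sigma$, and choose $k\in\mathbb N$ with $kz+y\ge0$. Let $M$ be the total number of tokens consumed by the multiset $kz+y$. Start from $n'\mathbf i$, where
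$$n'=nM|\sigma|+kn+1.$$

For each position of $\sigma$, run $M$ copies of $\sigma$ and pause them just before that position. Every input of an instance in $\sigma$ now has quantity at least $M$. So we can fire $kz+y$ in any order. Its displacement is $(kn+1)(\mathbf f-\mathbf i)$, which converts the remaining $kn+1$ copies of $\mathbf i$ into copies of $\mathbf f$. Completing the paused runs leads to $n'\mathbf f$.

Thus $C$ contains the coprime numbers $n$ and $n'$. Since $C$ is closed under addition, it contains all large integers. ∎
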